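\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\asc}{asc}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Ascent Sequences, Queues and\\[2mm] 3-Nonnesting Set Partitions}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Duncan and Steingr\'{\i}msson conjectured, and Yan proved, that there are as many $210$-avoiding ascent sequences of length $n$ as $3$-nonnesting partitions of $\{1,2,\ldots,n\}$. We give a short, self-contained bijective proof. Both families are produced by a queue with four types of moves. Three types are common to the two families, and the fourth types have the same effect on the length of the queue and on the length of its final increasing run. The bijection replaces one fourth type by the other.

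\noindent {\sc Key words}: ascent sequence, pattern avoidance, 3-nonnesting set partition, queue, generating tree.

\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A18, 05A19.

\section{Introduction}

This note gives an elementary bijection from $210$-avoiding ascent sequences of length $n$ to $3$-nonnesting set partitions of $[n]=\{1,2,\ldots,n\}$. We begin with the definitions.

A position $j$ of an integer sequence $x=x_0x_1\ldots x_n$ is an {\em ascent} if $x_j<x_{j+1}$ and a {\em descent} if $x_j>x_{j+1}$. Write $\asc(x)$ for the number of ascents. Following Bousquet-M\'elou et al.\ \cite{bcdk}, we call $x$ an {\em ascent sequence} of length $n+1$ if
$$x_0=0\quad\mbox{and}\quad 0\leq x_j\leq \asc(x_0\ldots x_{j-1})+1\quad\mbox{for all } j\in[n].$$
It is {\em primitive} if adjacent entries are always different, and {\em $210$-avoiding} if there are no $a<b<c$ with $x_a>x_b>x_c$. Let $\mathcal{A}_n(210)$ be the set of $210$-avoiding ascent sequences of length $n$, and let $\mathcal{PA}_n(210)$ consist of its primitive members.

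An {\em arc} of a set partition is a pair $(i,j)$ in which $j$ is the next element after $i$ in the same block. The partition is {\em $3$-nonnesting} if no three arcs $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ satisfy $i_1<i_2<i_3<j_3<j_2<j_1$. In their study of patterns in ascent sequences, Duncan and Steingr\'{\i}msson \cite{ds} arrived at the following statement.

\begin{conjecture}\label{con}
The number of $3$-nonnesting partitions of $[n]$ is $|\mathcal{A}_n(210)|$.
\end{conjecture}

Yan \cite{yan1} proved the conjecture with the growth diagrams of Krattenthaler \cite{kra}. Lin \cite{lin} gave a second proof, using the obstinate kernel method and Zeilberger's algorithm. Yan \cite{yan2} then found a bijection without growth diagrams, which is the closest work to ours. It repeatedly shifts $1$'s in a filling of a triangular shape, so as to trade columns containing two $1$'s for empty rows. The transformation and its inverse have two cases each, and one has to check that they preserve avoidance and undo each other.

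We make the same trade in one pass, without rearranging a filling. In Section 2 we build words with a queue, in such a way that avoidance holds by construction. The trade then comes down to a single observation: inserting two copies of a new largest letter offers the same choices as inserting one (Lemma \ref{insert}). In Section 3 we translate partitions and ascent sequences into these words.

The translations are not new. The one for partitions is in \cite{kra}, the map $\phi$ of Lemma \ref{phi} is from \cite{yan1}, and the treatment of repeated entries follows \cite{yan2}. We include full proofs of all three. The one-copy case of Lemma \ref{insert} is the familiar Catalan generating tree; see West \cite{west}. Encoding a partition by a left-to-right history is classical \cite{fla}. Burrill et al.\ \cite{bemy} scan $3$-nonnesting partitions in this way with a label of two integers, making a choice when an arc closes, whereas we make it when the arc opens. Testart \cite{tes} builds pattern-avoiding inversion sequences by inserting their values in increasing order.

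\section{Queue histories for triangular words}

Call a word {\em good} if it has no weakly decreasing subsequence of length $3$. In particular, no letter occurs more than twice in a good word. Let $r(W)$ be the length of the longest strictly increasing suffix of a word $W$, with $r(W)=0$ if $W$ is empty.

\begin{lemma}\label{insert}
Let $W$ be a good word with $r(W)=r$, let $i$ exceed all its letters, and let $\mu\in\{1,2\}$. Exactly $r+1$ good words $B$ can be obtained by inserting $\mu$ copies of $i$ into $W$, and their values $r(B)$ are $1,2,\ldots,r+1$ in some order.
\end{lemma}

\pf A weakly decreasing triple in $B$ must start with $i$. So $B$ is good if and only if the part after its first $i$ is strictly increasing. This means that $W=UV$, where $V$ is a suffix of length $t\in\{0,1,\ldots,r\}$, and that $B=UiV$ if $\mu=1$, while $B=UiVi$ if $\mu=2$. The lemma follows from
$$r(UiV)=\begin{cases} t & \mbox{if } t\geq 1,\\ r+1 & \mbox{if } t=0,\end{cases}
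\qquad\qquad r(UiVi)=t+1. \eqno\rule{4pt}{7pt}$$

A {\em triangular word} of length $n$ is a sequence $y=y_1\ldots y_n$ with $y_j\in[j]\cup\{*\}$ for all $j$, whose letters form a good word. Here $*$ is a blank and does not count as a letter. We need two classes of triangular words of length $n$:
\begin{itemize}
\item $\mathcal{P}_n$ consists of those in which no letter occurs twice;
\item $\mathcal{Q}_n$ consists of those in which the letter $i$ is absent whenever $y_i=*$.
\end{itemize}

A {\em history} of length $n$ is a sequence of $n$ moves on a word, called the {\em queue}, which is empty at the start and at the end. Move $i$ has two parts.
\begin{itemize}
\item[(1)] Insert $\mu\geq 0$ copies of $i$ anywhere in the queue, so that the resulting word $B_i$ is good.
\item[(2)] Remove $\varepsilon\in\{0,1\}$ letters from the front of $B_i$, where $\varepsilon=0$ if $B_i$ is empty.
\end{itemize}
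This move has {\em type} $(\mu,\varepsilon)$ and {\em index} $r(B_i)$. The {\em output} of the history is $y_1\ldots y_n$, where $y_i$ is the letter removed in move $i$, or $*$ if none is removed. Since every inserted letter is eventually removed, $\mu$ is the number of occurrences of $i$ in the output.

\begin{lemma}\label{history}
Taking the output is a bijection from histories of length $n$ to triangular words of length $n$.
\end{lemma}

\pf Let $y$ be the output of a history. Letters leave the queue in the order in which they stand in it, so
\begin{equation}\label{eqB}
B_i \mbox{ is the subsequence of } y_i\ldots y_n \mbox{ formed by the letters that are at most } i.
\end{equation}
Hence $y$ determines the history. Clearly $y_j\in[j]\cup\{*\}$. Letters $y_a\geq y_b\geq y_c$ with $a<b<c$ would all lie in the good word $B_i$ for $i=y_a\leq a$, which is impossible. Thus $y$ is triangular.

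Conversely, given a triangular word $y$, define the good words $B_i$ by (\ref{eqB}). The word $B_1$ has no letter other than $1$. If $y_i\neq *$, then $y_i$ is the first letter of $B_i$, and we remove it; otherwise we remove nothing. What remains is $B_{i+1}$ without its copies of $i+1$, or the empty word if $i=n$. So we have a history with output $y$. \qed

\begin{theorem}\label{exchange}
There is a bijection from $\mathcal{Q}_n$ to $\mathcal{P}_n$ which acts on histories as follows: change every type $(2,1)$ to $(1,0)$, and keep all other types and all indices.
\end{theorem}

\pf By Lemma \ref{history}, the two classes correspond to the histories with the following types of moves:
$$\begin{array}{lcccc}
\mathcal{Q}\mbox{-moves:} & (0,0), & (0,1), & (1,1), & (2,1);\\[1mm]
\mathcal{P}\mbox{-moves:} & (0,0), & (0,1), & (1,1), & (1,0).
\end{array}$$
Give a queue $W$ the {\em label} $(m,r)$, where $m$ is its length and $r=r(W)$. It admits one move of type $(0,0)$ and, if $m\geq1$, one of type $(0,1)$, both of index $r$. For each of the other three types, Lemma \ref{insert} shows that the possible indices are $1,\ldots,r+1$, and that each belongs to exactly one move. A move of type $(\mu,\varepsilon)$ and index $k$ leads to the label
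$$\bigl(m',\ \min\{k,m'\}\bigr),\qquad\mbox{where } m'=m+\mu-\varepsilon.$$
The types $(2,1)$ and $(1,0)$ have the same value of $\mu-\varepsilon$. Hence, for two queues with equal labels, the stated rule matches the $\mathcal{Q}$-moves on the first bijectively with the $\mathcal{P}$-moves on the second, and matched moves again lead to equal labels.

By induction on $i$, the rule is a bijection between sequences of $i$ $\mathcal{Q}$-moves and sequences of $i$ $\mathcal{P}$-moves starting from the empty queue, and it preserves the final label. Histories of length $n$ are the sequences with $i=n$ and final label $(0,0)$. \qed

\section{Proof of the conjecture}

It remains to identify $\mathcal{P}_n$ with partitions and $\mathcal{Q}_n$ with ascent sequences.

\begin{lemma}\label{part}
The $3$-nonnesting partitions of $[n+1]$ are in bijection with $\mathcal{P}_n$.
\end{lemma}

\pf Put $y_j=i$ if $(i,j+1)$ is an arc, and $y_j=*$ if no arc ends at $j+1$. A set of pairs $i<j$ is the arc set of a partition exactly when its left ends are distinct and its right ends are distinct. So partitions of $[n+1]$ correspond to sequences with $y_j\in[j]\cup\{*\}$ and no repeated letter. Three arcs nest if and only if their left ends, listed in the order of their right ends, decrease. \qed

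Let $\mathcal{I}_\ell$ be the set of good words $z_1\ldots z_\ell$ with $1\leq z_j\leq j$ for all $j$. For a sequence $x=x_0\ldots x_\ell$, let $d_j$ be the number of descents of $x_0\ldots x_j$, and define
$$\phi(x)=z_1\ldots z_\ell,\qquad z_j=x_j+d_j.$$

\begin{lemma}\label{phi}
The map $\phi$ is a bijection from $\mathcal{PA}_{\ell+1}(210)$ to $\mathcal{I}_\ell$.
\end{lemma}

\pf Let $x$ range over all integer sequences with $x_0=0$ and no equal adjacent entries, and put $z_0=0$. Passing from $x$ to $z$ keeps each positive difference $x_j-x_{j-1}$ and adds $1$ to each negative one. So $\phi$ maps these sequences bijectively onto $\mathbb{Z}^\ell$, and $x_{j-1}>x_j$ if and only if $z_{j-1}\geq z_j$. We compare the defining conditions on the two sides.

{\it Patterns.} Suppose that $a<b$ and $z_a\geq z_b$. Then $z_a\ldots z_b$ is not strictly increasing, so $d_a<d_b$ and $x_a>x_b$. Hence a weakly decreasing triple in $z_0\ldots z_\ell$ gives a $210$ pattern in $x$.

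Conversely, choose $x_a>x_b>x_c$ with $a<b<c$ and $c-a$ minimal. Suppose that $j$ is a descent with $a<j<c-1$. If $j<b$, there is a shorter occurrence at $(j,b,c)$ when $x_j>x_b$, and at $(a,j,j+1)$ otherwise. If $j\geq b$, there is one at $(a,b,j+1)$ when $x_{j+1}<x_b$, and at $(j,j+1,c)$ otherwise. So no such $j$ exists. Thus $d_b\leq d_a+1$ and $d_c\leq d_b+1$, which gives $z_a\geq z_b\geq z_c$. If $z_1,\ldots,z_\ell$ are positive, this triple does not involve $z_0$.

{\it Upper bounds.} Consider the two systems of inequalities $x_j\leq\asc(x_0\ldots x_{j-1})+1$ and $z_j\leq j$, for $j\in[\ell]$. If $x_{j-1}>x_j$, then in either system the $j$th inequality follows from the previous one, or from $x_0=z_0=0$ when $j=1$. If $x_{j-1}<x_j$, then $\asc(x_0\ldots x_{j-1})+1=j-d_j$, and the two $j$th inequalities coincide. So the systems are equivalent.

{\it Lower bounds.} If $x$ is nonnegative, then $z_j\geq1$ for $j\geq1$, because either $d_j\geq1$ or $x_0<\cdots<x_j$. Conversely, let $\phi(x)\in\mathcal{I}_\ell$, and let $j_1<j_2<\cdots$ be the indices $j$ with $z_{j-1}\geq z_j$. They are all at least $2$. We have $z_{j_t}<z_{j_{t+1}}$, since otherwise $z_{j_t-1}\geq z_{j_t}\geq z_{j_{t+1}}$. Therefore $z_{j_t}\geq t=d_{j_t}$, that is, $x_{j_t}\geq0$. Every other $x_j$ with $j\geq 1$ exceeds its predecessor, so $x$ is nonnegative.

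Together, these show that $x\in\mathcal{PA}_{\ell+1}(210)$ if and only if $\phi(x)\in\mathcal{I}_\ell$. \qed

\begin{theorem}\label{ascent}
For $n\geq0$, the set $\mathcal{A}_{n+1}(210)$ is in bijection with $\mathcal{Q}_n$.
\end{theorem}

\pf Doubling an entry in place affects neither being an ascent sequence nor avoiding $210$. So a sequence $x\in\mathcal{A}_{n+1}(210)$ amounts to an arbitrary subset
$$S=\{j\in[n]: x_j\neq x_{j-1}\}=\{s_1<\cdots<s_\ell\}$$
of $[n]$ together with an arbitrary $x'=x_0x_{s_1}\ldots x_{s_\ell}\in\mathcal{PA}_{\ell+1}(210)$.

A word $y\in\mathcal{Q}_n$ whose set of nonblank positions is $S$ has all its letters in $S$, so we may write $y_{s_j}=s_{z_j}$ for $j\in[\ell]$. Since $j\mapsto s_j$ is increasing, the conditions for $y$ to be triangular say exactly that $z\in\mathcal{I}_\ell$. By Lemma \ref{phi}, keeping $S$ and setting $z=\phi(x')$ gives a bijection. \qed

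For example, take $x=010010201$. Then $S=\{1,2,4,5,6,7,8\}$, $x'=01010201$ and $z=1122434$. The table shows the resulting word $y\in\mathcal{Q}_8$ and its history, followed by the matched history and its output $y'\in\mathcal{P}_8$.
$$\begin{array}{c|cccccccc}
i & 1&2&3&4&5&6&7&8\\ \hline
y_i & 1&1&*&2&2&5&4&5\\
B_i & 11&122&22&224&2545&545&45&5\\
\mbox{type} & (2,1)&(2,1)&(0,0)&(1,1)&(2,1)&(0,1)&(0,1)&(0,1)\\ \hline
\mbox{index} & 1&1&1&2&2&2&2&1\\ \hline
\mbox{type} & (1,0)&(1,0)&(0,0)&(1,1)&(1,0)&(0,1)&(0,1)&(0,1)\\
B'_i & 1&21&21&214&514&514&14&4\\
y'_i & *&*&*&2&*&5&1&4
\end{array}$$
The arcs are $(2,5)$, $(5,7)$, $(1,8)$ and $(4,9)$, so $x$ is sent to the partition
$$\{\{1,8\},\{2,5,7\},\{3\},\{4,9\},\{6\}\}.$$

Composing the bijections of Theorem \ref{ascent}, Theorem \ref{exchange} and Lemma \ref{part}, with $n-1$ in place of $n$, proves Conjecture \ref{con} in its bijective form.

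\begin{theorem}
For every $n\geq1$, the above construction is a bijection from the $210$-avoiding ascent sequences of length $n$ to the $3$-nonnesting set partitions of $[n]$.
\end{theorem}

\end{document}
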